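\documentclass[twocolumn,aps]{revtex4}
\usepackage{amsmath}
\newcommand{\on}{{\rm on}}
\newcommand{\off}{{\rm off}}

\begin{document}

\title{Optimal electric field tunability of hyperfine spin relaxation in semiconductor quantum wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strongly a gate can change the hyperfine relaxation time of nuclear spins in a planar semiconductor structure, optimizing over all confining potentials. For a potential drop $W$ across a thickness $L$, the best on/off ratio for a $\delta$-doped layer has the exponent $\min\{W/k_BT,4\kappa L\}$, where $1/\kappa$ is the barrier penetration length. For dynamically polarized host nuclei in a thick structure, with spin diffusion constant $D$, the exponent after a time $t$ is $\min\{W/2k_BT,L^2/4Dt\}$. The upper bounds include all subbands and Fermi statistics, and double quantum wells attain both exponents. At 30 K and 10 kV/cm a 100 nm double well changes the hyperfine rate of a layer by more than twelve orders of magnitude, compared with the four predicted for a parabolic well.
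\end{abstract}
\maketitle

Nuclear spins in semiconductors keep their orientation for a long time, which makes them attractive for storing information.\cite{kane} A memory also has to be written and erased, and that requires strong coupling to the electrons. One would therefore like to switch the hyperfine relaxation on and off with a small voltage.

Smet {\it et al.}\cite{smet} achieved gate control of nuclear relaxation in the quantum Hall regime. \c{T}ifrea and Flatt\'e\cite{tf1} showed that the rate in a nanostructure is set by the square of the local density of states. For a $\delta$-doped layer in a 100 nm parabolic quantum well (QW) at 30 K they predicted a change of four orders of magnitude at 10 kV/cm. They later compared parabolic wells of different curvature, and found that spin diffusion substantially reduces the tunability of the host nuclei.\cite{tf2} Poggio {\it et al.}\cite{poggio} positioned sheets of polarized nuclei in such a well, and Gribakin {\it et al.}\cite{grib} treated relaxation by a nondegenerate electron gas. In quantum dots the nuclear rate can be gated through Coulomb blockade or single-electron charging.\cite{dots} Wang and Wu\cite{wang} predicted ten orders of magnitude of tuning for a different process, phonon-assisted electron spin relaxation in a biased double dot. Each of these studies concerns particular structures. To our knowledge, the largest tunability that a QW allows has not been determined.

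Here we find this optimum, to leading exponential order, for the relaxation and diffusion equations of Ref.~\cite{tf1}. We bound the rate from above and below by heat kernels. This gives limits that hold for every well shape, and we construct double wells that reach them. The thermal limit for a layer is the counterpart of the familiar Boltzmann limit on the carrier density in a transistor.\cite{sze} It needs its own proof, because the rate is quadratic in the density of states and includes tunneling tails. At the thickness, temperature and field of Ref.~\cite{tf1}, our structures give a ratio above $10^{12}$ for a layer and above $3\times10^4$ for the host nuclei.

We assume independent electrons of constant mass $m^*$, free in the plane and confined by hard walls to $0<z<L$. The subbands $E_0<E_1<\dots$ and envelopes $\phi_j$ are those of $H=-a\,\partial_z^2+V(z)$, with $a=\hbar^2/2m^*$. The gate switches between two potentials $V_\on$ and $V_\off$ at fixed sheet density $n$. Each potential varies by at most $V_0$ and is otherwise arbitrary. The range of $V_\off-V_\on$ is $W$, so a uniform change of field $F$ gives $W=eFL$. We write
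\[
\beta=\frac1{k_BT},\quad s=\frac\beta2,\quad
\kappa=\sqrt{\frac{V_0}{a}},\quad
\nu=\frac{\pi\hbar^2n}{m^*k_BT},
\]
and denote the hyperfine rate $T_{1n}^{-1}(z)$ by $\Gamma(z)$.

We consider two configurations, both taken from Ref.~\cite{tf1}. In the first, the host nuclei are dynamically polarized in the on state, so that their magnetization starts out proportional to $\Gamma_\on(z)$. It then diffuses and relaxes with the gate on or off. If $\ell(t)$ is the fraction of the total magnetization lost by time $t$, the contrast is $C(t)=\ell_\on(t)/\ell_\off(t)$. In the second, a layer of a different nuclear species sits at least $1/\kappa$ from the walls, and the figure of merit is $R=\Gamma_\on(z)/\Gamma_\off(z)$. Our main result is that the suprema over all structures obey
\begin{align}
\ln C_{\max}(t)&=\min\Big\{\frac{\beta W}{2},\frac{L^2}{4Dt}\Big\}+o(\beta W),\label{mainC}\\
\ln R_{\max}&=\min\{\beta W,\,4\kappa L\}+o(\beta W).\label{mainR}
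\end{align}
The error terms refer to the limit $T\to0$ with $L\propto\beta^p$, with $\nu$ bounded, and with the material constants and $W<V_0$ fixed. Equation (\ref{mainC}) holds for $p>1$, uniformly in $0<t\le L^2/D$, and Eq.~(\ref{mainR}) holds for $p\ge1$. Both follow from explicit inequalities that also apply at finite $T$ and $L$.

Our analysis starts from the golden-rule rate of Refs.~\cite{tf1,tf2}. In a QW the local density of states is proportional to $N(z,E)=\sum_j\phi_j^2(z)\Theta(E-E_j)$, and
\begin{align}
\Gamma(z)&=\gamma\int dE\,N^2(z,E)\,[-f'(E)]\nonumber\\
&=\gamma\sum_{j,k}\phi_j^2\phi_k^2\,f(\max\{E_j,E_k\}).\label{rate}
\end{align}
Here $f$ is the Fermi function, and $\gamma\propto T$ contains the hyperfine constant and does not depend on the gate. The chemical potential is fixed by $\nu=\sum_j\ln[1+e^{\beta(\mu-E_j)}]$. Let $x=e^{\beta(\mu-E_0)}$ and $f_0=f(E_0)=x/(1+x)$, and define the heat kernel
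\begin{equation}
K_\tau(z)=\sum_j\phi_j^2(z)\,e^{-\tau(E_j-E_0)}.
\end{equation}
For every $r>0$ the rate satisfies
\begin{equation}
\frac{4r}{(1+r)^2}\,f_0\,K_{(1+r)s}^2\;\le\;\frac{\Gamma}{\gamma}\;\le\;x\,K_s^2 .\label{two}
\end{equation}
Imaginary time $\beta/2$ has long been used to approximate NMR rates.\cite{rand} The lower bound, at a slightly longer time, is what allows a rigorous comparison of two potentials.

To prove Eq.~(\ref{two}), measure energies from $E_0$. Then $f_0e^{-\beta E}\le f(E)\le xe^{-\beta E}$ for $E\ge0$. Hence $\Gamma/\gamma$ lies between $f_0I$ and $xI$, where
\[
I=\sum_{j,k}\phi_j^2\phi_k^2\,e^{-\beta\max\{E_j,E_k\}}
=\beta\int_0^\infty\! N^2e^{-\beta E}dE .
\]
The maximum of two energies is at least their mean, so $I\le K_s^2$. For $\tau=(1+r)s$ the Cauchy--Schwarz inequality gives
\[
K_\tau^2=\Big(\tau\int_0^\infty\! Ne^{-\tau E}dE\Big)^2
\le\frac{\tau^2 I}{2\beta(\tau-s)}=\frac{(1+r)^2}{4r}\,I,
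\]
which completes the proof. We shall choose $r$ using
\begin{equation}
\frac{4r}{(1+r)^2}\,e^{-ry}\ge\frac1{1+y}\quad{\rm for}\quad r=\frac1{1+y},\ \ y\ge0,\label{elem}
\end{equation}
which is equivalent to $(1+r)/2\le e^{(r-1)/2}$.

The dependence of $K_\tau$ on the potential is given by the Feynman--Kac formula,\cite{simon}
\begin{equation}
e^{-\tau E_0}K_\tau(z)=\int dP\,\exp\Big[-\int_0^\tau V(z_{\tau'})\,d\tau'\Big].\label{fk}
\end{equation}
The positive measure $P$ on closed paths through $z$ is independent of $V$, and its total mass is at most $(4\pi a\tau)^{-1/2}$. With the zero of energy chosen so that $V\ge0$, setting $\tau=1/2E$ yields
\begin{equation}
\sum_j\phi_j^2\,e^{-(E_j-E)/2E}\le Q(E)\equiv\Big[\frac{\exp(1)\,E}{2\pi a}\Big]^{1/2}.\label{Q}
\end{equation}
In particular $N(z,E)\le Q(E)$. For $E\ge k_BT$ we also have $\sum_{E_j\ge E}\phi_j^2e^{-s(E_j-E)}\le Q(E)$. For $E\ge E_0$ and $\tau\ge1/2E$ we have $K_\tau\le Q(E)$.

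Let $Q$ without an argument denote the value at $E=V_0+a\pi^2/L^2+2k_BT$, an energy that exceeds $E_0$. Then $Z\equiv\int K_\beta\,dz$ lies between 1 and $LQ$. The equation for $\mu$ gives $\nu/Z\le x\le e^\nu-1$, so $f_0\ge\nu/(\nu+Z)$. Every structure therefore satisfies
\begin{equation}
\Gamma\le\Gamma_+,\qquad \gamma f_0\ge\Gamma_-L^2,\qquad \int\Gamma\,dz\ge\Gamma_-L,\label{pm}
\end{equation}
where
\[
\Gamma_+=\gamma(e^\nu-1)Q^2,\qquad \Gamma_-=\frac{\gamma\nu}{L^2(\nu+LQ)}.
\]
The last inequality in Eq.~(\ref{pm}) uses $\Gamma\ge\gamma f_0\phi_0^4$ and $\int\phi_0^4\,dz\ge1/L$. The ratio $\rho=\Gamma_+/\Gamma_-$ is at most $e^\nu(LQ)^2(\nu+LQ)$. It grows only as a power of $\beta$, and so does not affect the exponents.

We now turn to the host nuclei. Their magnetization obeys\cite{tf1}
\begin{equation}
\partial_tm=D\,\partial_z^2m-\Gamma(z)\,m
\end{equation}
on the whole line, with $\Gamma=0$ outside the structure. Diffusion conserves the total magnetization, so $C(0)$, the ratio of initial rates, is independent of $D$. Robustness to diffusion must be judged at finite $t$.

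Let $X=\int_0^t\Gamma(z_{t'})\,dt'$ along a diffusing path whose starting point has density proportional to $\Gamma_\on$. Then $\ell=\langle1-e^{-X}\rangle$. Since $X/(1+X)\le1-e^{-X}\le X$ and $X\le\Gamma_+t$,
\begin{equation}
\frac{\langle X\rangle}{1+\Gamma_+t}\le\ell\le\langle X\rangle,\qquad
\langle X\rangle=\int_0^t\!dt'\,\frac{(\Gamma,G_{t'}\Gamma_\on)}{\int\Gamma_\on\,dz}.\label{loss}
\end{equation}
Here $G_t$ is the free diffusion propagator and $(\cdot,\cdot)$ is the scalar product. Combining this with $\ell_\on\le\min\{1,\Gamma_+t\}$ gives
\begin{equation}
C(t)\le 2\Gamma_+t/\langle X\rangle_\off .\label{CX}
\end{equation}

We need one property of the propagator. If $g\ge0$ is supported in the structure and $t'\le t$, more than $68\%$ of the weight of $G_{t'/2}\,g$ lies in an interval of length $\lambda=L+2\sqrt{Dt}$. The Cauchy--Schwarz inequality then gives
\begin{equation}
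(g,G_{t'}g)=\|G_{t'/2}\,g\|^2\ge\frac1{3\lambda}\Big(\int g\,dz\Big)^2.\label{gg}
\end{equation}

The thermal limit arises because the two rate profiles must overlap. Take $g=\sqrt{\Gamma_\on\Gamma_\off}$. Symmetrizing the integrand and using the inequality of arithmetic and geometric means shows that $(\Gamma_\off,G_{t'}\Gamma_\on)\ge(g,G_{t'}g)$.

To bound $\int g\,dz$, add a constant so that $0\le V_\off-V_\on\le W$, and introduce $V_{\rm mid}=(V_\on+V_\off)/2$. The variational principle gives $E_0^{\rm mid}\le E_0^\on+W/2$ and $E_0^{\rm mid}\le E_0^\off$. Applying the Cauchy--Schwarz inequality to Eq.~(\ref{fk}), we obtain
\[
K^\on_\tau K^\off_\tau\ge e^{-\tau W/2}(K^{\rm mid}_\tau)^2\ge e^{-\tau W/2}(\phi_0^{\rm mid})^4 .
\]
We integrate over $z$ and use Eqs.~(\ref{two}), (\ref{pm}) and (\ref{elem}) with $y=\beta W/4$. The result is
\[
\int g\,dz\ge\frac{\Gamma_-L\,e^{-\beta W/4}}{1+\beta W/4}.
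\]
Since $\int\Gamma_\on\,dz\le\Gamma_+L$, Eqs.~(\ref{loss})--(\ref{gg}) give
\begin{equation}
C(t)\le6\rho^2\,\frac{\lambda}{L}\Big(1+\frac{\beta W}4\Big)^2e^{\beta W/2}.\label{Cth}
\end{equation}

The diffusive limit arises because the electrons remain within a distance $L$ of the polarized nuclei. Let $q=L^2/4Dt$. For $tq/(1+q)\le t'\le t$, the propagator between any two points of the structure is at least $e^{-q-1}/\sqrt{4\pi Dt}$. Thus
\[
\langle X\rangle_\off\ge\frac{t\,\Gamma_-L}{1+q}\,\frac{e^{-q-1}}{\sqrt{4\pi Dt}},
\]
and
\begin{equation}
C(t)\le2\rho\,(1+q)\sqrt{\pi/q}\;e^{q+1}.\label{Cdiff}
\end{equation}
Equations (\ref{Cth}) and (\ref{Cdiff}) establish the upper bound in Eq.~(\ref{mainC}).

To attain it we use two wells of width $w$, one against each wall. The idea of moving electrons between two channels with a gate is an old one,\cite{sakaki} and Ref.~\cite{wang} uses this profile along the growth axis of a dot. We first bound the rate on the emptied side.

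Suppose that $V\ge0$ everywhere, $V\ge V_1$ on $(0,w)$, and $V\ge V_2$ on $(w,L-w)$. Choose $E_*$ with $\max\{V_1,E_0,k_BT\}<E_*<V_2$, and set
\[
k=\sqrt{\frac{E_*-V_1}{a}},\quad \kappa_*=\sqrt{\frac{V_2-E_*}{a}},\quad \Delta=E_*-E_0 .
\]
Let $u$ be the solution at energy $E_*$ for the step potential $(V_1,V_2)$ that equals $\sin kz$ in the left well. In the barrier,
\[
u=\sin kw\,\big[\theta e^{\kappa_*(z-w)}+(1-\theta)e^{-\kappa_*(z-w)}\big],
\]
with $2\theta=1+(k/\kappa_*)\cot kw$. Assume $\pi/2\le kw<\pi$ and $\theta>0$. Then $u>0$, and for $w\le b\le L-w$ and $z\le L-b$,
\[
\frac{u(z)}{u(L-w)}\le\zeta\equiv e^{-\kappa_*(b-w)}+\frac{e^{-\kappa_*(L-2w)}}{\theta\sin kw}.
\]

Consider a subband with $E_j<E_*$, with its sign chosen so that $\phi_j'(0)>0$. The Wronskian $\phi_j'u-\phi_ju'$ vanishes at $z=0$ and increases as long as $\phi_j>0$. Hence $\phi_j/u$ stays positive and increases up to $L-w$. These subbands therefore contribute at most $\zeta^2K_s(L-w)$ to $K_s(z)$. Equation (\ref{Q}) bounds both $K_s(L-w)$ and the contribution of the remaining subbands. For $z\le L-b$ we find
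\begin{equation}
K_s\le Q(E_*)\,\eta,\quad \Gamma\le\Gamma_*\eta^2,\quad \eta\equiv e^{-s\Delta}+\zeta^2 .\label{prof}
\end{equation}
Here $\Gamma_*=\gamma(e^\nu-1)Q^2(E_*)$, and $\Gamma\le\Gamma_*$ everywhere.

Now take a symmetric double well with barrier height $V_b$. Add $U(1-z/L)$ in the off state and $Uz/L$ in the on state, so that $W=2U$. The on-state tilt may equally be built in by grading the alloy. By symmetry $\Gamma_\on(z)=\Gamma_\off(L-z)$. For $b<L/2$ we split the double integral in Eq.~(\ref{loss}) into endpoints below $L-b$, starting points above $b$, and the remainder. The remainder requires a displacement of at least $L-2b$, so
\begin{equation}
\ell_\off\le\Gamma_*t\Big[2\eta^2+\frac12\,{\rm erfc}\,\frac{L-2b}{\sqrt{4Dt}}\Big].\label{loff}
\end{equation}
In the on state, Eqs.~(\ref{pm}), (\ref{loss}) and (\ref{gg}) give $\ell_\on\ge\Gamma_-t/[9(1+\Gamma_+t)]$ for $t\le L^2/D$.

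Choose $V_b=V_2=V_0-U$, $V_1=U(1-w/L)$, $w=\sqrt{L/\kappa}$, $kw=\pi/2$ and $b=w+\beta W/\kappa_*$. Let $\epsilon_w=a\pi^2/w^2$. A trial state in the right well gives $E_0\le\epsilon_w+Uw/L$, so $\Delta\ge W/2-o(1)$. Also $\zeta\le3e^{-\beta W}$, and $b/L\to0$ for $p>1$. Since $\rho$ and $\Gamma_+t$ are bounded by powers of $\beta$, and ${\rm erfc}\,y\le e^{-y^2}$, this structure attains Eq.~(\ref{mainC}).

For a GaAs/AlGaAs example we take $L=100$ nm, $w=8$ nm, $V_b=300$ meV and $a=569$ meV\,nm$^2$. At $T=30$ K and $n\le10^{10}$ cm$^{-2}$ we have $k_BT=2.585$ meV and $\nu<0.14$. Table~\ref{tab} lists admissible values of $E_*$ for three tilts. In each case $\theta\sin kw>0.007$, so the second term of $\zeta$ is below $10^{-16}$.

To bound $E_0$, raise the potential to $Uw/L$ in the right well and to $V_b+U(1-w/L)$ elsewhere. The step is then $h=V_b+U(1-2w/L)$. The ground level lies at an energy $\epsilon$ above the floor, where
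\begin{equation}
w\sqrt{\epsilon/a}+\arcsin\sqrt{\epsilon/h}=\pi,\label{level}
\end{equation}
up to a correction below $10^{-40}$ from the far wall. At the tabulated bounds on $E_0$ the left side exceeds 3.15.

\begin{table}[t]
\caption{Parameters for Eq.~(\ref{prof}) in the 100 nm double well. Energies are in meV. $\kappa_*$ and $Q(E_*)$ are in nm$^{-1}$.}
\label{tab}
\begin{tabular}{cccccccc}
\hline
$U$&$V_1$&$V_2$&$E_*$&$E_0$&$\Delta$&$\kappa_*$&$Q(E_*)$\\
\hline
40&36.8&303.2&98&$<68$&$>30$&0.600&0.273\\
50&46&304&107&$<69$&$>38$&0.588&0.286\\
100&92&308&151&$<74$&$>77$&0.525&0.339\\
\hline
\end{tabular}
\end{table}

A field change of 10 kV/cm corresponds here to $U=50$ meV. With $b=16$ nm we get $\eta<7.3\times10^{-4}$. In the on state, Eq.~(\ref{prof}) gives $\int_b^LK_\beta\,dz<0.02$. Equation (\ref{two}) with $r=1$ then implies
\[
J\equiv\int_0^b\Gamma_\on\,dz\ge\frac{\gamma f_0(Z-0.02)^2}{b}\ge\frac{0.96\,\gamma\nu}{(1+\nu)\,b}.
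\]
The rest of the structure adds less than $10^{-4}J$ to $\int\Gamma_\on\,dz$. The initial on-state rate $\int\Gamma_\on^2\,dz/\int\Gamma_\on\,dz$ is therefore at least $0.999\,J/b>0.037\,\Gamma_*$. Together with Eq.~(\ref{loff}) this gives
\begin{equation}
C(0)>3\times10^4 .
\end{equation}
For $D=10$ nm$^2$/s, the value used in Ref.~\cite{tf1}, the mean off-state loss rate $\ell_\off/t$ stays below $5\times10^{-5}$ of the initial on-state rate throughout the first 10 s.

For comparison, the ideal single-subband parabolic well of Ref.~\cite{tf2} has $C(0)=\exp(d^2/l_0^2)$, with $l_0^2=2a/\hbar\omega$ and $d=eFl_0^2/\hbar\omega$. For $\hbar\omega=15$ meV and the same field change this equals 1.4.

A $\delta$-doped layer can be switched with twice the thermal exponent, since only the rate at one position matters. Again let $0\le V_\off-V_\on\le W$. Every level moves up, so $\mu_\off\ge\mu_\on$, and $\delta=E_0^\off-E_0^\on$ lies in $[0,W]$. It follows that $f_0^\off\ge e^{-\beta\delta}f_0^\on$, while Eq.~(\ref{fk}) gives $K_\tau^\off\ge e^{-\tau(W-\delta)}K_\tau^\on$. Inserting both in Eq.~(\ref{two}), with $\tau=(1+r)s$, yields
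\begin{equation}
\Gamma_\off\ge\frac{4r}{(1+r)^2}\,e^{-(1+r)\beta W}\,\gamma f_0^\on\,(K_\tau^\on)^2.\label{step}
\end{equation}
Let $\Gamma^{(0)}_\on=\gamma f_0^\on(\phi_0^\on)^4$ be the contribution of the lowest subband to the on-state rate. Using $K_\tau\ge\phi_0^2$ and Eq.~(\ref{elem}), we obtain
\begin{equation}
\frac{\Gamma_\on^{(0)}(z)}{\Gamma_\off(z)}\le(1+\beta W)\,e^{\beta W}.\label{clean}
\end{equation}
This bound contains no material or geometrical parameter, and it holds at every position and density. Only $\mu_\off\ge\mu_\on$ was used, so it also covers a gate that depletes the well at fixed $\mu$.

Higher subbands in the on state change only the prefactor. Since $V-E_0\le V_0$, we have $\phi_0''\le\kappa^2\phi_0$. Let $\phi_0$ have its maximum at $z_m$, where $\phi_0(z_m)\ge L^{-1/2}$. The maximum principle gives $\phi_0(z)\ge\phi_0(z_m)\sinh\kappa z/\sinh\kappa z_m$ for $z<z_m$, and similarly on the other side. At the layer, therefore,
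\begin{equation}
\phi_0^2(z)\ge e^{-2\kappa L}/L .\label{tail}
\end{equation}
The function $\ln K_\tau$ is convex in $\tau$, and $K_{s/2}\le Q$. Hence
\[
K_{(1+r)s}^2\ge K_s^2\,(K_s/K_{s/2})^{4r}\ge K_s^2\,e^{-r\sigma},
\]
with $\sigma=8\kappa L+4\ln(LQ)$. Equation (\ref{two}) also gives $\gamma f_0K_s^2\ge e^{-\nu}\Gamma$. Substituting in Eq.~(\ref{step}), and taking $y=\beta W+\sigma$ in Eq.~(\ref{elem}), proves the first bound in
\begin{equation}
R\le\min\big\{e^\nu(1+\beta W+\sigma)\,e^{\beta W},\ \rho\,e^{4\kappa L}\big\}.\label{Rup}
\end{equation}
The second follows from Eqs.~(\ref{pm}) and (\ref{tail}), which give $\Gamma_\off\ge\Gamma_-e^{-4\kappa L}$.

Both exponents are attained by one family of graded double wells. Let $V_\off$ equal $V_1$ in the left well, $V_2$ in the barrier and zero in the right well, with
\[
V_1=W\Big(1-\frac{2w}L\Big)-\epsilon_w,\qquad V_2=V_0-\frac{Ww}L-\epsilon_w .
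\]
Set $V_\on=V_\off-W(1-z/L)$, which has range $V_0$. We again take $w=\sqrt{L/\kappa}$, and $T$ low enough that $V_1\ge k_BT$ and $V_2>W$.

A trial state in the left well gives $E_0^\on<-Ww/L$, which lies below $V_\on$ on all of $(w,L)$. The function $\phi_0^\on$ is thus convex there, and its maximum $z_m$ is in the left well. Sturm comparison with $\sin\kappa z$ gives $z_m\ge\pi/2\kappa$. We place the layer at $z_m$, where $\Gamma_\on\ge\Gamma_-$.

In the off state $E_0\le\epsilon_w$. For $E_j<V_1$, the function $|\phi_j|$ is increasing and convex up to $L-w$. Therefore
\[
\phi_j^2(z_m)\le4\phi_j^2(L-w)\,e^{-2(L-2w)\sqrt{(V_2-E_j)/a}}.
\]
The exponent $sE+2(L-2w)\sqrt{(V_2-E)/a}$ is concave in $E$, so its minimum on $[0,V_1]$ is at an endpoint. Summing these subbands and those above $V_1$ with Eq.~(\ref{Q}), and using Eq.~(\ref{two}), we find
\begin{equation}
R\ge\frac{e^{-\beta\epsilon_w}}{25\rho}\exp\min\Big\{\beta V_1,\ 4(L-2w)\sqrt{\frac{V_2}{a}}\Big\}.\label{Rlow}
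\end{equation}
Since $w/L\to0$ and $\epsilon_w\to0$, Eqs.~(\ref{Rup}) and (\ref{Rlow}) prove Eq.~(\ref{mainR}). The two branches cross at $k_BT=eF/4\kappa$, which is about 4 K for 10 kV/cm and $V_0=300$ meV.

The ungraded structure of Table~\ref{tab} already gives a large effect, with $U=0$ as the on state. Equation (\ref{level}) with $h=V_b$ gives $\epsilon=63.1$ meV and a penetration length of 1.55 nm. The two lowest subbands are degenerate to within $10^{-20}$ of their energy. The next lie about 175 meV higher and are empty at 30 K. The doublet thus has occupation $1-e^{-\nu/2}$, and at the antinode in the left well $\phi_0^2+\phi_1^2=2/(w+1.55\,{\rm nm})=0.209$ nm$^{-1}$. Equation (\ref{prof}) with $b=L-w$ gives, for an off state of tilt $U=W$,
\begin{equation}
R\ge0.44\,\Big[\frac{0.209\ {\rm nm}^{-1}}{Q(E_*)}\Big]^2e^{\beta\Delta}.
\end{equation}
The factor 0.44 is a lower bound on $(1-e^{-\nu/2})/(e^\nu-1)$.

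At 10 kV/cm this gives $R>10^{12}$, and at 4 kV/cm it already gives $R>2\times10^4$. Conversely, consider any 100 nm structure at 30 K whose on-state relaxation comes from the lowest subband. By Eq.~(\ref{clean}) it cannot exceed $R=3\times10^{18}$ at 10 kV/cm, and it cannot reach $10^4$ below 1.8 kV/cm. The field that our example needs for four orders of magnitude is thus within a factor of 2.3 of the smallest possible in this class.

The same optimum governs the relaxation of the {\em electron} spin by a $\delta$-doped layer. At fixed temperature the formula of Ref.~\cite{tf1} reads $T_{1e}^{-1}\propto\Gamma(z)/\sum_jf(E_j)$. Since $\nu=-\sum_j\ln[1-f(E_j)]$, the denominator lies between $1-e^{-\nu}$ and $\nu$. The electronic on/off ratio therefore agrees with $R$ within a factor $1+\nu$, and Eq.~(\ref{mainR}) applies to it unchanged.

We close with the limits of these results and the competing processes. The exponents are optimal, but the prefactors have not been optimized, and they are not negligible at $L=100$ nm. The upper bounds involve only the total potentials, so they also hold in Hartree theory if $W$ is the range of the self-consistent change. The examples neglect the Hartree field, which is at most 1.4 kV/cm at $n=10^{10}$ cm$^{-2}$ and falls in proportion to $n$. Lateral confinement, Landau quantization and electronic correlations lie outside Eq.~(\ref{rate}), and our bounds do not apply to them.

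All the ratios above refer to the hyperfine channel. In GaAs, spin-phonon coupling limits the total $T_{1n}$ to about 10 min,\cite{tf1} so the practical gain there is that this ceiling is reached at a small field. More of the available range should be usable with spin-1/2 nuclei, which have no quadrupolar relaxation. The $^{29}$Si layers proposed in Ref.~\cite{tf1} and the CdTe wells of Ref.~\cite{grib} are natural candidates.

\end{document}
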